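# The Clark model in arbitrary rank and the limits of Poltoratski's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liaw and Treil found a universal formula for the adjoint Clark operator of a rank one, and later of a finite rank, perturbation of a unitary operator. We prove a universal formula, and an inversion formula, for perturbations of arbitrary rank. They hold for every vector and need no compactness assumption. We then show that the remaining part of the rank one theory, recovery of the singular part from boundary values, fails almost everywhere already in rank two. The proof rests on an endpoint result for the scalar maximal normalized Cauchy transform: it is not of strong type (2,2). We also prove that this operator is of weak type (1,1).

## 1. Introduction

### 1.1. Setting

All Hilbert spaces are separable. We write $m$ for normalized Lebesgue measure on $\mathbb T$, and $P_\lambda(\xi)=(1-|\lambda|^2)/|\xi-\lambda|^2$.

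Let $U$ be unitary on $H$, and let $B:\mathfrak D\to H$ be an isometry such that the spaces $U^nB\mathfrak D$, $n\in\mathbb Z$, span $H$. Let $\Gamma$ be a *pure* contraction on $\mathfrak D$, meaning that $\|\Gamma a\|<\|a\|$ for $a\ne0$. We allow $\|\Gamma\|=1$. Put
$$T=U+B(\Gamma-I)B^*U,\qquad D=(I-\Gamma^*\Gamma)^{1/2},\qquad D_*=(I-\Gamma\Gamma^*)^{1/2}.$$
We call $\dim\mathfrak D\le\infty$ the *rank*. Both $D$ and $D_*$ are injective with dense range. The unitary part of $T$ reduces $U$ and is orthogonal to $B\mathfrak D$, so $T$ is a completely nonunitary contraction. Its characteristic function is
$$\theta(\lambda)=-\Gamma+\lambda D_*B^*(I-\lambda T^*)^{-1}U^*BD .$$

By a *transcription* we mean a strongly continuous function $\Pi(\lambda):\mathfrak D^2\to\mathcal E$ on $\mathbb D$, with strong nontangential limits a.e., such that
$$\Pi^*\Pi=W:=\begin{pmatrix}I&\theta\\ \theta^*&I\end{pmatrix}.$$
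The Sz.-Nagy–Foiaş transcription is $\Pi=\begin{pmatrix}I&\theta\\0&\Delta\end{pmatrix}$, where $\Delta=(I-\theta^*\theta)^{1/2}$. Another is $\Pi=W^{1/2}$. By polar decomposition, a transcription given only on $\mathbb T$ is a pointwise isometric image of the latter, so our formulas transfer to it.

Let $\mathcal K$ be the closure of $\Pi L^2(\mathfrak D^2)$ in $L^2(m;\mathcal E)$, let $Z$ be multiplication by the variable, and let
$$K_\theta=\mathcal K\ominus\Pi\big(H^2_-(\mathfrak D)\oplus H^2(\mathfrak D)\big).$$
The model theorem ([SF, Ch. VI], [NV]) gives a unitary $J:H\to K_\theta$ with $J^*P_{K_\theta}Z^nJ=T^n$ for $n\ge0$, such that for $h\in H$
$$Jh-ZJT^*h=\Pi\binom{D_*B^*h}{0},\qquad ZJh-JTh=\Pi\binom{0}{DB^*Uh}.\tag{1}$$
The *Clark operator* is $\Phi=J^*$. The problem is to express $\Phi^*$ and $\Phi$ in terms of the spectral data of $U$.

### 1.2. Previous results

In rank one, Clark [C] treated inner $\theta$ and Sarason [S] treated extreme $\theta$. Liaw and Treil [LT1] solved the general rank one case, where $H=L^2(\mu)$ and $\Gamma=\gamma\in\mathbb D$. Their main theorem [LT1, Theorem 3.1] states that for $f\in C^1(\mathbb T)$
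$$\Phi^*f(z)=c(z)f(z)+\big(c(z)-zc_1(z)\big)\int\frac{f(\xi)-f(z)}{1-\bar\xi z}\,d\mu(\xi),\tag{2}$$
where $c,c_1$ are the defect vectors of the model. They extend (2) to $L^2(\mu)$ through boundary values of Cauchy integrals. They also describe $\Phi$; on the singular part this uses Poltoratski's theorem [P1].

The most general version known to me is for finite rank [LT2]. Operator-valued versions are known for the analytic component of $\Phi^*f$ and for inner $\theta$; see [BL, KP, JM]. The recent infinite rank representation theorem in [LST] concerns a different operator, the one connecting the spectral representations of two self-adjoint operators.

Write $K\tau(z)=\int(1-\bar\xi z)^{-1}d\tau(\xi)$ and $S_\alpha(\xi)=\{z:|z-\xi|<\alpha(1-|z|)\}$, where $\alpha>1$. Poltoratski [P2] proved that the maximal normalized Cauchy transform
$$\mathcal M_\mu f(\xi)=\sup_{z\in S_\alpha(\xi)}\left|\frac{K(f\mu)(z)}{K\mu(z)}\right|$$
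is bounded on $L^p(\mu)$ for $1<p<2$, has weak type $(2,2)$, and can be unbounded for $p>2$. To my knowledge, weak type $(1,1)$ and strong type $(2,2)$ have remained undecided.

### 1.3. New results

For $f\in H$ and $\lambda\in\mathbb D$ define
$$\mathcal Cf(\lambda)=B^*(I-\lambda U^*)^{-1}f,\qquad \mathcal Pf(\lambda)=B^*P_\lambda(U)f,$$
$$M(\lambda)=B^*(I-\lambda U^*)^{-1}B,\qquad R(\lambda)=B^*P_\lambda(U)B .$$
The operator $R(\lambda)$ is positive and invertible.

In infinite rank, $\mathcal Cf$ need not have boundary values. For example, if $H=L^2(m)$, $B=I$ and $f=1$, then $\|\mathcal Cf(\lambda)\|^2=(1-|\lambda|^2)^{-1}$. Also, the value $f(z)$ in (2) has no meaning as an element of $\mathfrak D$. We replace it by the *normalized Poisson integral*
$$\tilde f(\lambda)=R(\lambda)^{-1}\mathcal Pf(\lambda).$$

**Theorem A.** *In any rank and any transcription, for each $\lambda\in\mathbb D$ there are unique bounded operators $A_0(\lambda),A_1(\lambda)$ with*
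$$A_0(\lambda)D_*=\Pi(\lambda)\binom I{\Gamma^*},\qquad A_1(\lambda)D=\Pi(\lambda)\binom\Gamma I .$$
*For $f\in H$ and $v\in\mathfrak D$ put $G=\Phi^*f$ and*
$$F_v(\lambda)=A_0(\lambda)v+\big(A_0(\lambda)-A_1(\lambda)\big)\,\mathcal C[f-Bv](\lambda),\qquad F(\lambda)=F_{\tilde f(\lambda)}(\lambda).$$

*(a) The number $e(\lambda)=\int P_\lambda\|G\|^2dm-\|F(\lambda)\|^2$ is nonnegative, and*
$$\|F_v(\lambda)-F(\lambda)\|^2+e(\lambda)=\|P_\lambda(U)^{1/2}(f-Bv)\|^2.\tag{3}$$

*(b) For a.e. $\zeta$, $F(\lambda)\to\Phi^*f(\zeta)$ in norm as $\lambda\to\zeta$ nontangentially. Moreover $\|F(r\,\cdot)\|_{L^2}\le\|f\|$, and $F(r\,\cdot)\to\Phi^*f$ in $L^2$ as $r\to1$.*

*(c) Let $(g_+,g_-)$ be the Poisson extension of $\Pi^*G$, that is, of $G$ in the de Branges–Rovnyak transcription. In $\mathbb D$, $g_+$ takes values in $\operatorname{ran}D_*$, $g_-$ takes values in $\operatorname{ran}D$, and*
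$$\tilde f=R^{-1}\Big\{[\Gamma^*+M(I-\Gamma^*)]D_*^{-1}g_++[\Gamma+M^*(I-\Gamma)]D^{-1}g_-\Big\}.\tag{4}$$
*With this expression for $\tilde f$, the Clark operator is given by the norm limit*
$$\Phi G=\lim_{r\to1}\int_{\mathbb T}P_{r\zeta}(U)B\tilde f(r\zeta)\,dm(\zeta).\tag{5}$$

Theorem A contains (2), as shown at the end of §2. Formula (5) recovers the singular and absolutely continuous parts together.

We next turn to pointwise inversion. Realize $U$ as multiplication by $\xi$ on a reducing subspace $H\subset L^2(\mu;\ell^2)$, and put
$$u(z)=B(I-\Gamma^*)D_*^{-1}g_+(z)\in H .$$
This function has bounded Taylor coefficients, by (9) below. For any $h(z)=\sum z^nh_n$ with $(h_n)$ bounded in $H$, we write $h(z)(\xi)=\sum z^nh_n(\xi)$. For $\mu$-a.e. $\xi$ this series converges throughout $\mathbb D$.

In rank one, [LT1, Theorem 5.5(i)] says that for $\mu_{\rm s}$-a.e. $\xi$
$$u(z)(\xi)\to f(\xi)\quad\text{as }z\to\xi\text{ nontangentially}.\tag{6}$$
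In higher rank it is known that $g_+$ itself need not converge, and the substitutes in [KP, LT2] use a scalar denominator. The usual direct sum examples do not disprove (6), because the divergent components are removed by applying $B$ and evaluating at $\xi$. We show that (6) does fail, and we trace the failure to a scalar endpoint estimate.

**Theorem B.** *(a) For every nonzero finite positive measure $\mu$ on $\mathbb T$, every $f\in L^1(\mu)$ and every $s>0$,*
$$\mu\{\mathcal M_\mu f>s\}\le C_\alpha\|f\|_{L^1(\mu)}/s .$$
*(b) There are a singular probability measure $\mu$ and a continuous $f$ such that $\mathcal M_\mu f\notin L^2(\mu)$. The same holds for the radial maximal function.*

**Theorem C.** *There are a singular probability measure $\mu$, an isometry $B:\mathbb C^2\to L^2(\mu)$ whose range is spanned by $1$ and a continuous function, and a continuous $f$, such that for $\Gamma=0$*
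$$\limsup_{r\to1}|u(r\xi)(\xi)|=\infty\qquad\text{for $\mu$-a.e. }\xi .$$

A logarithmic condition restores (6) in every rank, and among conditions on the decay of $\|T^{*n}f\|$ valid in all ranks it is optimal.

**Theorem D.** *(a) If $\sum_{n\ge0}\|T^{*n}f\|^2/(n+1)<\infty$, then (6) holds $\mu$-a.e.*

*(b) Let $t_n$ decrease strictly to $0$, with $\sum t_n^2/(n+1)=\infty$. There is an infinite rank example in which $T^{*n}\to0$ strongly, $\|T^{*n}f\|=t_n$, and $u(r\xi)(\xi)$ is unbounded as $r\to1$ for $\mu$-a.e. $\xi$.*

When $T^{*n}\to0$ strongly, that is, when $\theta$ is inner, the condition in (a) reads $\sum\|\hat g_+(n)\|^2\log(n+2)<\infty$.

## 2. Proof of Theorem A

The idea is that the universal formula computes an orthogonal projection for the Poisson weight.

**Step 1: the coefficients.** Let $\mathbf A_0=JB$ and $\mathbf A_1=ZJU^*B$. Since $T^*B=U^*B\Gamma^*$ and $TU^*B=B\Gamma$, (1) gives
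$$\mathbf A_0-\mathbf A_1\Gamma^*=\Pi\binom{D_*}0,\qquad \mathbf A_1-\mathbf A_0\Gamma=\Pi\binom0D .$$
Eliminate one unknown at a time, use $D\Gamma^*=\Gamma^*D_*$ and its adjoint, and cancel a factor with dense range. This gives
$$\mathbf A_0D_*=\Pi\binom I{\Gamma^*},\qquad \mathbf A_1D=\Pi\binom\Gamma I .$$
By these four identities, the closed span $\mathcal N$ of the ranges of $\mathbf A_0$ and $\mathbf A_1$ is the closure of $\{\Pi(\cdot)a:a\in\mathfrak D^2\}$.

If $B^*y=0$, then $T^*y=U^*y$, so (1) gives $Jy=ZJU^*y$. Hence
$$J-ZJU^*=(\mathbf A_0-\mathbf A_1)B^*.\tag{7}$$

Fix $\lambda$, and give $\mathcal K$ the equivalent norm $\|G\|_\lambda^2=\int P_\lambda\|G\|^2dm$. Since $W$ is bounded and harmonic,
$$\|\Pi(\cdot)a\|_\lambda^2=\langle W(\lambda)a,a\rangle=\|\Pi(\lambda)a\|^2 .$$
Thus $\Pi(\cdot)a\mapsto\Pi(\lambda)a$ extends to an isometry $\mathrm{ev}_\lambda:(\mathcal N,\|\cdot\|_\lambda)\to\mathcal E$. The operators $A_j(\lambda)=\mathrm{ev}_\lambda\mathbf A_j$ satisfy the required identities. They are unique because $D$ and $D_*$ have dense range. They are locally bounded in $\lambda$ and continuous on a dense set of vectors, hence strongly continuous.

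**Step 2: proof of (a).** Put
$$x=(I-\lambda U^*)^{-1}(f-Bv),\qquad N_v=\mathbf A_0v+(\mathbf A_0-\mathbf A_1)B^*x\in\mathcal N .$$
Then $F_v(\lambda)=\mathrm{ev}_\lambda N_v$. By (7),
$$G-N_v=J(I-\lambda U^*)x-(J-ZJU^*)x=(Z-\lambda)JU^*x .$$
Consequently
$$\|G-N_v\|_\lambda^2=(1-|\lambda|^2)\|x\|^2=\|P_\lambda(U)^{1/2}(f-Bv)\|^2.\tag{8}$$

Now take $v=\tilde f(\lambda)$ and put $y=(I-\bar\lambda U)^{-1}x$. Then
$$(1-|\lambda|^2)B^*y=\mathcal Pf(\lambda)-R(\lambda)v=0.$$
So $Jy=ZJU^*y$, and $JU^*x=J(U^*-\bar\lambda)y=(Z^*-\bar\lambda)Jy$. It follows that
$$P_\lambda\cdot(G-N_v)=(1-|\lambda|^2)Jy .$$
The vector $Jy=ZJU^*y$ is orthogonal to the ranges of both $JB$ and $ZJU^*B$. Therefore $N_{\tilde f(\lambda)}$ is the orthogonal projection of $G$ onto $\mathcal N$ for $\|\cdot\|_\lambda$. In particular $e(\lambda)=\|G-N_{\tilde f(\lambda)}\|_\lambda^2\ge0$. Identity (3) now follows from (8) and the Pythagorean theorem.

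**Step 3: proof of (b).** By Step 2, for $a\in\mathfrak D^2$,
$$\|F(\lambda)\|^2\le\int P_\lambda\|G\|^2dm,\qquad \langle F(\lambda),\Pi(\lambda)a\rangle=\int P_\lambda\langle G,\Pi a\rangle\,dm .$$
Apply Fatou's theorem, with $a$ in a countable dense set, and use $\Pi(\lambda)a\to\Pi(\zeta)a$. For a.e. $\zeta$, as $\lambda\to\zeta$ nontangentially, we get $\limsup\|F(\lambda)\|\le\|G(\zeta)\|$ and
$$\langle F(\lambda),b\rangle\to\langle G(\zeta),b\rangle\qquad\text{for all }b\in\overline{\operatorname{ran}}\,\Pi(\zeta).$$
Since $G\in\mathcal K$, we may take $b=G(\zeta)$ for a.e. $\zeta$. Expanding the square gives $\|F(\lambda)-G(\zeta)\|^2\to0$.

Integrating the first inequality gives $\|F(r\,\cdot)\|_{L^2}\le\|G\|_{L^2}=\|f\|$. Together with a.e. convergence, this implies convergence in $L^2$.

**Step 4: proof of (c).** By the definition of $K_\theta$, $g_+\in H^2$ and $g_-\in H^2_-$. For $n\ge0$, pair $G$ with $Z^n$ times the first identity in (1), and with $Z^{-n-1}$ times the second. This gives $\hat g_+(n)=D_*B^*T^{*n}f$ and $\hat g_-(-n-1)=DB^*UT^nf$. We obtain the classical formulas
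$$g_+(\lambda)=D_*B^*x_+,\qquad g_-(\lambda)=\bar\lambda DB^*Ux_-,\tag{9}$$
where $x_+=(I-\lambda T^*)^{-1}f$ and $x_-=(I-\bar\lambda T)^{-1}f$. By the definition of $T$,
$$f=(I-\lambda U^*)x_++\lambda U^*B(I-\Gamma^*)B^*x_+,\tag{10}$$
$$f=(I-\bar\lambda U)x_-+\bar\lambda B(I-\Gamma)B^*Ux_- .$$
Apply $B^*(I-\lambda U^*)^{-1}$ to the first line and $\bar\lambda B^*U(I-\bar\lambda U)^{-1}$ to the second:
$$\mathcal Cf=[\Gamma^*+M(I-\Gamma^*)]D_*^{-1}g_+,\qquad \mathcal Pf-\mathcal Cf=[\Gamma+M^*(I-\Gamma)]D^{-1}g_- .$$
Adding these proves (4).

The integral in (5) equals $L_rf$, where
$$L_r=\int P_{r\zeta}(U)BR(r\zeta)^{-1}B^*P_{r\zeta}(U)\,dm(\zeta)\ge0.$$
Since $\int P_{r\zeta}(U)\,dm(\zeta)=I$, identity (3) gives
$$\langle(I-L_r)f,f\rangle=\int\big\|P_{r\zeta}(U)^{1/2}\big(f-B\tilde f(r\zeta)\big)\big\|^2dm(\zeta)=\|f\|^2-\|F(r\,\cdot)\|_{L^2}^2 .$$
Thus $0\le I-L_r\le I$, and $\|f-L_rf\|^2\le\|f\|^2-\|F(r\,\cdot)\|_{L^2}^2\to0$. ∎

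**Recovering (2).** Let $f=h(U)Ba$ with $h\in C^1(\mathbb T)$, and take $v=h(\zeta)a$. The right side of (3) is $O(1-|\lambda|)$ in $S_\alpha(\zeta)$, so $F_v$ has the same limit as $F$. Suppose $\|\Gamma\|<1$, which is automatic in finite rank. Then each term of $F_v$ converges separately, and
$$\Phi^*f(\zeta)=h(\zeta)A_0(\zeta)a+\big(A_0(\zeta)-A_1(\zeta)\big)\int\frac{h(\xi)-h(\zeta)}{1-\bar\xi\zeta}\,B^*dE_U(\xi)Ba,$$
where $E_U$ is the spectral measure of $U$. In rank one, $A_0=c$ and $A_1=zc_1$, and this is (2).

## 3. Proof of Theorem B(a)

Splitting $f$ into four nonnegative parts and rescaling, we may assume $f\ge0$, $f\neq0$ and $s=1$. The functions $a=K\mu$ and $b=K(f\mu)$ have positive real part, and $\operatorname{Re}a\ge\frac12P\mu$, where $P\mu$ is the Poisson integral of $\mu$. Their parallel sum $h=ab/(a+b)$ satisfies
$$\operatorname{Re}h=\frac{|b|^2\operatorname{Re}a+|a|^2\operatorname{Re}b}{|a+b|^2}>0 .$$
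Hence $\operatorname{Re}h=P\nu$ for a positive measure $\nu$ with $\|\nu\|=h(0)\le b(0)=\|f\|_{L^1(\mu)}$. Wherever $|b|>|a|$, we have $P\nu\ge\frac14\operatorname{Re}a\ge\frac18P\mu$.

For $z\in S_\alpha(\xi)$ the kernels $P_z$ and $P_{|z|\xi}$ are comparable, with constants depending only on $\alpha$. So $\mathcal M_\mu f(\xi)>1$ implies $P\nu(r\xi)\ge c_\alpha P\mu(r\xi)$ for some $r$. The kernel $P_{r\xi}$ is a positive mixture of indicators of open arcs centered at $\xi$, the whole circle included. Therefore one such arc $I$ has $\nu(I)\ge c_\alpha\mu(I)$.

Every compact subset of the open set $\{\mathcal M_\mu f>1\}$ is covered by finitely many such arcs with overlap at most two. Thus $\mu\{\mathcal M_\mu f>1\}\le2\|\nu\|/c_\alpha$. ∎

## 4. Proofs of Theorems B(b) and C

We first construct finite examples on the line, and then combine them at rapidly decreasing scales.

### 4.1. A divergent integral

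Write $\Psi_\rho(w)=\int(s-w)^{-1}d\rho(s)$ for $\operatorname{Im}w>0$.

**Lemma 1.** *For every $L$ there are a finitely supported probability measure $\rho$ on $[0,1]$ and numbers $y(t)\in(0,1]$ such that $\int|\Psi_\rho(t+iy(t))|^{-2}d\rho(t)>L$.*

*Proof.* Let $\rho_0$ be the law of a number in $[0,1]$ whose ternary digits are independent, with probabilities $\frac14,\frac12,\frac14$. Put $\Psi=\Psi_{\rho_0}$. Let $I_n(t)$ be the triadic interval of length $3^{-n}$ containing $t$. The intervals are half-open, except that the last one is closed.

By induction, adjacent intervals of one generation have mass ratio at most $2$. Hence, for $0\le k\le n$,
$$\rho_0([t-3^{-k},t+3^{-k}])\le5\cdot4^{n-k}\rho_0(I_n(t)).$$
Put $w_n=t+i3^{-n}$. Split the Poisson integral into $|s-t|\le3^{-n}$ and the regions $3^{-k-1}<|s-t|\le3^{-k}$, $k<n$. Since $5+45\sum_{j\ge1}(4/9)^j=41$, we get
$$\tfrac12\,3^n\rho_0(I_n(t))\le\operatorname{Im}\Psi(w_n)\le41\cdot3^n\rho_0(I_n(t)).\tag{11}$$
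By the law of large numbers, $n^{-1}\log\big(3^n\rho_0(I_n(t))\big)\to\log3-\frac32\log2>0$ for $\rho_0$-a.e. $t$. For such $t$, $|\Psi(w_n)|\to\infty$.

The function $-1/\Psi$ has positive imaginary part, and is analytic and real on $\mathbb R\setminus[0,1]$. Its Nevanlinna representation is therefore
$$-1/\Psi(w)=w+\mathrm{const}+\Psi_\sigma(w),$$
with a real constant and a finite positive measure $\sigma$ on $[0,1]$. Here $\sigma\ne0$, because $\rho_0$ is not a point mass. Put $Y_n(t)=\sigma(I_n(t))/\rho_0(I_n(t))$. By (11),
$$|\Psi(w_n)|^{-2}=\frac{\operatorname{Im}(-1/\Psi(w_n))}{\operatorname{Im}\Psi(w_n)}\ge\frac{Y_n(t)}{82}.\tag{12}$$

Thus $Y_n$ is a nonnegative $\rho_0$-martingale with $Y_0>0$, $Y_{n+1}\le4Y_n$, and $Y_n\to0$ a.e. We use the classical reverse weak type argument of Gundy and Stein. For $s>Y_0$, stop the martingale when it first exceeds $s$. The stopped martingale is bounded by $4s$, and it tends to $0$ a.e. where no stopping occurs. So
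$$Y_0\le4s\,\rho_0\{\sup_nY_n>s\}.$$
Hence $\sup_nY_n\notin L^1(\rho_0)$. By (12), for some $n_0$,
$$\int\max_{n\le n_0}|\Psi(t+i3^{-n})|^{-2}d\rho_0(t)>L .$$

Approximate $\rho_0$ weakly by finitely supported probability measures $\rho$ on $[0,1]$. Then $\Psi_\rho\to\Psi$ locally uniformly, so the inequality persists for some $\rho$. Let $y(t)$ be a maximizing height. ∎

### 4.2. Finite blocks

A *block of rank $d\in\{1,2\}$* consists of:

- a probability measure $\nu$ with finite support $X\subset[0,2]$, $|X|\ge2$;
- heights $y:X\to(0,1]$;
- a real function $\varphi$ on $X$ with $\int\varphi\,d\nu=0$;
- a row function $p$, where $p=(1)$ if $d=1$, and $p=(1,\beta)$ with a nonconstant $\beta:X\to[0,1]$ if $d=2$.

For $t\in X$ and $w=t+iy(t)$, put
$$\mathsf M(t)=\int\frac{p(s)^{\mathsf T}p(s)}{s-w}\,d\nu(s),\qquad \mathsf v(t)=\int\frac{p(s)^{\mathsf T}\varphi(s)}{s-w}\,d\nu(s),$$
$$q(t)=p(t)\mathsf M(t)^{-1}\mathsf v(t).$$
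The matrix $\mathsf M(t)$ is invertible because its imaginary part is positive definite.

**Lemma 2.** *Let $N\ge1$.*

*(i) There is a block of rank one with $|\varphi|\le1/N$ and $\|q\|_{L^2(\nu)}\ge N$.*

*(ii) There is a block of rank two with $|\varphi|\le1/N$, $2\in X$ and $\varphi(2)=0$, and a set $E\subset X\setminus\{2\}$, such that $\nu(E)\ge\frac12\nu(X\setminus\{2\})$ and $|q|\ge N$ on $E$.*

*Proof.* Take $\rho$ and $y$ from Lemma 1. For $c\in[0,1]$ and $w=t+iy(t)$,
$$\frac1{\Psi_\rho(w)}\int\frac{s-c}{s-w}\,d\rho(s)=w-c+\frac1{\Psi_\rho(w)},\qquad |w-c|\le2.\tag{13}$$

(i) Let $\nu=\rho$, let $c$ be its mean, and let $\varphi(s)=(s-c)/N$. Then $\|q\|_{L^2(\nu)}\ge(\sqrt L-2)/N$. Take $L$ large.

(ii) Put $\kappa=5N^2$ and $L=2\kappa^2$. On $\operatorname{supp}\rho$ define
$$h(t)=\max\big(\kappa,\,|\Psi_\rho(t+iy(t))|^{-1}\big),\qquad E=\{h>\kappa\}.$$
Then $\int_{E^c}h^2d\rho\le\kappa^2\le\frac12\int h^2d\rho$. Choose $c\in[0,1]$ with $\int(s-c)h\,d\rho=0$.

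Let $\nu$ be the normalization of $h^2\rho$ plus an atom of mass $\Lambda$ at $2$. On $\operatorname{supp}\rho$ put
$$\beta=1/h,\qquad \varphi(s)=2N(s-c)/h(s),$$
and put $\beta(2)=\varphi(2)=0$, $y(2)=1$. All the requirements are immediate except the bound on $q$.

Fix $t\in E$. After cancelling the normalizing constant, the system $\mathsf M(t)a=\mathsf v(t)$ reads
$$\begin{pmatrix}*+\Lambda/(2-w)&*\\ *&\Psi_\rho(w)\end{pmatrix}a=\begin{pmatrix}*\\ 2N\int\frac{s-c}{s-w}\,d\rho\end{pmatrix},$$
where the starred terms do not depend on $\Lambda$. As $\Lambda\to\infty$, Cramer's rule and (13) give $a_1\to0$ and $a_2\to2N(w-c+1/\Psi_\rho(w))$. Since $q(t)=a_1+a_2/h(t)$ and $h(t)=|\Psi_\rho(w)|^{-1}$,
$$\lim_{\Lambda\to\infty}|q(t)|\ge2N(1-2/\kappa)>N.$$
The set $E$ is finite, so one large $\Lambda$ works for all $t\in E$. ∎

### 4.3. Combining blocks

Take a sequence of blocks of the same rank $d$, indexed by $n\ge1$. Let $\Omega=\prod X_n$ and $\mathbb P=\bigotimes\nu_n$. Let $a_n:\Omega\to\{0,1\}$ depend only on $\omega_1,\dots,\omega_{n-1}$. Assume that
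$$f(\omega)=\sum_na_n(\omega)\varphi_n(\omega_n)$$
converges uniformly, with all partial sums bounded in modulus by $1$.

Given a topological embedding $\xi:\Omega\to\mathbb T$ and a real row function $p$ on $\Omega$, put
$$Q_zf(\omega)=p(\omega)\left(\int\frac{p^{\mathsf T}p}{1-z\bar\xi}\,d\mathbb P\right)^{-1}\int\frac{p^{\mathsf T}f}{1-z\bar\xi}\,d\mathbb P .$$
This is defined when the entries of $p$ are linearly independent, since the matrix then has positive definite real part. The operator $Q_z$ depends only on the span of these entries, and it fixes every function in that span.

**Lemma 3.** *There are numbers $\delta_n\downarrow0$, an embedding $\xi$ with $m(\xi(\Omega))=0$, and a row $p=(1)$ if $d=1$, or $p=(1,\beta)$ with $\beta$ continuous and nonconstant if $d=2$, such that for all $n$ and $\omega$*
$$|Q_zf(\omega)-a_n(\omega)q_n(\omega_n)|\le2\qquad\text{at }z=e^{-\delta_ny_n(\omega_n)}\xi(\omega).$$

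*Proof.* We treat $d=2$; for $d=1$, omit $\beta$. Put
$$\xi(\omega)=\exp\Big(i\sum_k\delta_k\omega_k\Big),\qquad \beta(\omega)=\sum_k\delta_k^{1/3}\beta_k(\omega_k).$$
Let $\ell_k\in(0,1]$ be a lower bound for the gaps of $X_k$. We require
$$\delta_1\le\tfrac18,\qquad \delta_{k+1}\le\tfrac18\ell_k\delta_k,\qquad \delta_n\prod_{k<n}|X_k|\le\tfrac1n.\tag{14}$$
All arguments of $\xi$ then lie in $[0,1]$. If two sequences first differ at place $k$, their arguments differ by at least $\ell_k\delta_k/2$. So $\xi$ is an embedding. Its image is covered by $\prod_{k<n}|X_k|$ arcs of length $3\delta_n$, and is therefore null.

Fix $n$ and $\omega$. Let $z$ be as in the statement, and let $w=\omega_n+iy_n(\omega_n)$. Let $C$ be the cylinder of all $\eta$ that agree with $\omega$ before place $n$. Put
$$f_0=\sum_{k<n}a_k(\omega)\varphi_k(\omega_k),\qquad \chi(\eta)=\frac{i\delta_n}{1-z\overline{\xi(\eta)}},$$
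$$\hat\beta=\delta_n^{-1/3}\Big(\beta-\sum_{k<n}\delta_k^{1/3}\beta_k(\omega_k)\Big),\qquad \hat p=(1,\hat\beta).$$
The rows $p$ and $\hat p$ have the same span. Hence $Q_zf(\omega)-f_0=\hat p(\omega)\hat{\mathsf M}^{-1}\hat{\mathsf v}$ whenever $\hat{\mathsf M}$ is invertible, where
$$\hat{\mathsf M}=\frac1{\mathbb P(C)}\int\chi\,\hat p^{\mathsf T}\hat p\,d\mathbb P,\qquad \hat{\mathsf v}=\frac1{\mathbb P(C)}\int\chi\,\hat p^{\mathsf T}(f-f_0)\,d\mathbb P .$$

Let $\varepsilon_n=\delta_n^{1/3}+(\delta_{n+1}/\delta_n)^{1/3}$. In the estimates below, implied constants depend only on the first $n$ blocks and on $\delta_1,\dots,\delta_{n-1}$.

*Outside $C$.* Here $|1-z\overline{\xi(\eta)}|\ge\frac12|\xi(\omega)-\xi(\eta)|$ is bounded below. So $\chi=O(\delta_n)$, while $\hat p=O(\delta_n^{-1/3})$. This region contributes $O(\delta_n^{1/3})$ to both integrals.

*On $C$.* Here $z\overline{\xi(\eta)}=\exp\big(-i\delta_n(\eta_n-w+\vartheta)\big)$, with $\vartheta$ real and $|\vartheta|\le3\delta_{n+1}/\delta_n$. Therefore
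$$\chi(\eta)=\frac1{\eta_n-w}+O(\varepsilon_n),\qquad \hat p(\eta)=p_n(\eta_n)+O(\varepsilon_n).$$
Each $\varphi_k$ has mean zero. So on $C$ the conditional expectation of $f-f_0$ given $\eta_1,\dots,\eta_n$ is $a_n(\omega)\varphi_n(\eta_n)$.

Combining the two regions,
$$\hat{\mathsf M}=\mathsf M_n(\omega_n)+O(\varepsilon_n),\qquad \hat{\mathsf v}=a_n(\omega)\mathsf v_n(\omega_n)+O(\varepsilon_n),$$
and $\hat p(\omega)=p_n(\omega_n)+O(\varepsilon_n)$. The matrices $\mathsf M_n(t)$ are invertible and finite in number. So there is $\tau_n>0$, depending only on the first $n$ blocks and on $\delta_1,\dots,\delta_{n-1}$, such that $\varepsilon_n\le\tau_n$ implies, for all $\omega$, that $\hat{\mathsf M}$ is invertible and
$$|Q_zf(\omega)-f_0-a_n(\omega)q_n(\omega_n)|\le1 .$$

Choose $\delta_n$ recursively so that (14) holds, $\delta_n^{1/3}\le\tau_n/2$, and, for $n\ge2$, $(\delta_n/\delta_{n-1})^{1/3}\le\tau_{n-1}/2$. Then $\varepsilon_n\le\tau_n$ for all $n$. Invertibility of $\hat{\mathsf M}$ shows that $\beta$ is nonconstant, and $|f_0|\le1$ finishes the proof. ∎

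We now identify $\Omega$ with $\xi(\Omega)$, and $\mathbb P$ with a singular measure $\mu$. Continuous functions on $\Omega$ extend continuously to $\mathbb T$.

**Proof of Theorem B(b).** As the $n$th block take the one from Lemma 2(i) with $N=2^n$, and let $a_n=1$. Then $f$ is continuous, and $Q_zf=K(f\mu)(z)/K\mu(z)$. By Lemma 3, the radial maximal function has $L^2(\mu)$ norm at least $2^n-2$ for every $n$. ∎

**Proof of Theorem C.** Arrange the blocks in consecutive groups. Group $j\ge1$ consists of $n_j$ copies of the block from Lemma 2(ii) with $N=2^j$, where $n_j$ is so large that $\nu(\{2\})^{n_j}\le\frac12$.

Let $a_n(\omega)=1$ if all earlier coordinates in the group of $n$ equal $2$, and let $a_n(\omega)=0$ otherwise. Since $\varphi_n(2)=0$, group $j$ contributes at most one nonzero term to $f(\omega)$, of modulus at most $2^{-j}$. So $f$ is continuous and Lemma 3 applies.

Consider the event that some coordinate in group $j$ differs from $2$, and that the first such coordinate lies in $E$. These events are independent, and each has probability at least $\frac14$. By the Borel–Cantelli lemma, almost surely infinitely many occur. On the $j$th event, Lemma 3 gives $|Q_zf(\omega)|\ge2^j-2$ at a point $z$ of the radius ending at $\xi(\omega)$. These points tend to $\xi(\omega)$ as $j\to\infty$.

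Finally, let $B$ map $\mathbb C^2$ isometrically onto $\operatorname{span}\{1,\beta\}$, and let $\Gamma=0$. Step 4 of §2 gives $g_+=M^{-1}\mathcal Cf$. Hence $u(z)=BM(z)^{-1}\mathcal Cf(z)=Q_zf$. ∎

## 5. Proof of Theorem D

Put $x(z)=(I-zT^*)^{-1}f$. By (9) and (10),
$$f(\xi)=(1-z\bar\xi)\,x(z)(\xi)+z\bar\xi\,u(z)(\xi).\tag{15}$$

**(a)** We use a standard square function argument. Let $t_n=\|T^{*n}f\|$, and let $dA$ be area measure. The function $\xi\mapsto x(w\xi)(\xi)$ equals $\sum w^nU^nT^{*n}f$. By the triangle and Cauchy–Schwarz inequalities,
$$\int_{\mathbb T}\int_{S_\alpha(1)}\|x(w\xi)(\xi)\|^2dA(w)\,d\mu(\xi)\le C_\alpha\int_0^1(1-r)\Big(\sum r^nt_n\Big)^2dr\le C_\alpha\sum\frac{t_n^2}{n+1}.$$
So for $\mu$-a.e. $\xi$ the inner integral is finite for every $\alpha$.

If $w\in S_\alpha(1)$, the disc $\mathcal D_w$ with center $w$ and radius $(1-|w|)/2$ lies in $S_{2\alpha+1}(1)$. By subharmonicity,
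$$(1-|w|)^2\|x(w\xi)(\xi)\|^2\le\frac4\pi\int_{\mathcal D_w}\|x(w'\xi)(\xi)\|^2dA(w').$$
The right side tends to $0$ as $w\to1$ in $S_\alpha(1)$. Now (15) gives (6).

**(b)** By Cauchy condensation, $\sum_kt_{2^{k+1}}^2=\infty$. Choose $\pi_k\in(0,1]$, $k\ge0$, with $\sum\pi_k=\infty$ and $\pi_k=o(t_{2^{k+1}}^2)$.

Choose sets $E_k\subset\mathbb T$ with $m(E_k)=\pi_k$, invariant under rotation by $2\pi/2^k$, such that a.e. point lies in infinitely many of them. Independent uniform rotations of any such invariant sets achieve this, by the Borel–Cantelli lemma and Fubini's theorem.

Let $H=L^2(m;\ell^2)$, and let $(e_k)_{k\ge0}$ be the standard basis of $\ell^2$. Put
$$v_n(\xi)=\bar\xi^{\,n}\pi_k^{-1/2}\mathbf 1_{E_k}(\xi)\,e_k\qquad\text{for }2^k-1\le n<2^{k+1}-1 .$$
The Fourier coefficients of $\mathbf 1_{E_k}$ vanish for $0<|j|<2^k$, so the $v_n$ are orthonormal. Define $T^*v_n=(t_{n+1}/t_n)v_{n+1}$, and let $T^*=0$ on the orthogonal complement of all the $v_n$.

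Then $T$ is a pure contraction and $T^{*n}\to0$ strongly. It has the form of §1.1 with $B=I$ and $\Gamma=TU^*$. For $f=t_0v_0$ we have $T^{*n}f=t_nv_n$.

Let $\xi\in E_k$ and $r=1-2^{-k-2}$. Then $r^n\ge\frac12$ for $n\le2^{k+1}$. The $k$th coordinate of $(1-r)x(r\xi)(\xi)$ is therefore
$$(1-r)\,\pi_k^{-1/2}\sum_{n=2^k-1}^{2^{k+1}-2}r^nt_n\ \ge\ \tfrac18\,t_{2^{k+1}}\pi_k^{-1/2}.$$
The right side tends to infinity with $k$. By (15), $u(r\xi)(\xi)$ is unbounded for a.e. $\xi$. ∎
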